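\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\GC}{\widetilde{\mathcal{GC}}}
\newcommand{\GH}{\widetilde{\mathrm{GH}}}
\newcommand{\lam}{\widetilde{\lambda}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\title[Spectral GRID invariants via empty rectangles]{Spectral GRID invariants and Lagrangian cobordisms via empty rectangles}
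\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jubeir, Petkova, Schwartz, Winkeler, and Wong showed that the spectral GRID invariants of Legendrian links obstruct decomposable Lagrangian cobordisms. We give a short proof of their theorem, together with the invariance and weak functoriality on which it rests. The only domains we count are empty rectangles, and the usual formula for the square of the grid differential replaces the case analyses of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_-$ and $\Lambda_+$ be oriented Legendrian links in $\R^3$, with the standard contact form $\alpha_{\mathrm{std}}=dz-y\,dx$. No general method is known for deciding whether the symplectization
\[
(\R_t\times\R^3,\ d(e^t\alpha_{\mathrm{std}}))
\]
contains an exact Lagrangian cobordism $L$ from $\Lambda_-$ to $\Lambda_+$. The first constraints are due to Chantraine \cite{Cha10}: the two ends have the same rotation number, and $\mathit{tb}(\Lambda_+)-\mathit{tb}(\Lambda_-)=-\chi(L)$. Finer ones come from Legendrian contact homology \cite{EHK16} and, for concordances, from the monopole and Heegaard Floer homologies of knots \cite{BS18,GJ19}.

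For \emph{decomposable} cobordisms, which are built from Legendrian isotopies, pinches, and births, knot Floer homology gives obstructions in every genus. Baldwin, Lidman, and Wong \cite{BLW22} obtained these from the GRID invariants of Ozsv\'ath, Szab\'o, and Thurston \cite{OST08}. Jubeir, Petkova, Schwartz, Winkeler, and Wong \cite{JPSWW23} then extended them to all pages of the spectral sequence of the filtered grid complex.

This article gives a simpler proof of the latter result. The statements in Sections~\ref{ssec:def}--\ref{ssec:fun} are those of \cite[Sections~1.1--1.3]{JPSWW23}; our contribution is the argument.

\subsection{The spectral GRID invariants}\label{ssec:def}

A grid diagram $\G$ determines a Legendrian link and a complex $\GC(\G)$ over $\F$, with a Maslov grading and an Alexander filtration. Let $(E^i(\G),\delta_i)$ be its spectral sequence, so that $E^1(\G)$ is the fully blocked grid homology $\GH(\G)$. Two distinguished generators $\x^\pm(\G)$ represent classes $\lam^\pm_1(\G)\in E^1(\G)$. As long as $\delta_i\lam^\pm_i(\G)=0$, let $\lam^\pm_{i+1}(\G)\in E^{i+1}(\G)$ be the homology class of $\lam^\pm_i(\G)$. Let $n^\pm(\G)$ be the first $i$ with $\delta_i\lam^\pm_i(\G)\neq0$, or $\infty$ if there is none. Thus $\lam^\pm_i(\G)$ is defined for $1\le i\le n^\pm(\G)$.

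\begin{theorem}[\cite{JPSWW23}]\label{thm:leg}
If $\G$ and $\G'$ represent the same Legendrian link, then $n^\pm(\G)=n^\pm(\G')$. Moreover, there are grading-preserving filtered chain maps in both directions between $\GC(\G)$ and $\GC(\G')$ that carry $\lam^\pm_i$ to $\lam^\pm_i$ for all $1\le i\le n^\pm(\G)$.
\end{theorem}

Hence $n^\pm(\Lambda)$, and the vanishing of $\lam^\pm_i(\Lambda)$, make sense for a Legendrian link $\Lambda$.

\subsection{Obstructions}

The main theorem is the following.

\begin{theorem}[\cite{JPSWW23}]\label{thm:cob}
There is no decomposable Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ if, for one of the signs $\sigma\in\{+,-\}$, either
\begin{itemize}
\item $n^\sigma(\Lambda_+)>n^\sigma(\Lambda_-)$; or
\item $\lam^\sigma_i(\Lambda_+)=0$ and $\lam^\sigma_i(\Lambda_-)\ne0$ for some $1\le i\le\min\{n^\sigma(\Lambda_-),n^\sigma(\Lambda_+)\}$.\footnote{In \cite{JPSWW23} the range of $i$ is printed with $n^+$ for both signs. We use the range in which the two classes are defined.}
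\end{itemize}
\end{theorem}

\begin{corollary}[\cite{JPSWW23}]\label{cor:filling}
If one of the classes $\lam^\pm_i(\Lambda)$ is defined and zero, then $\Lambda$ has no decomposable Lagrangian filling.
\end{corollary}

\subsection{Functoriality}\label{ssec:fun}

Both obstructions come from a map that treats the two signs at once. Write $|\Lambda|$ for the number of components of $\Lambda$, and $\llbracket a,b\rrbracket$ for the shift that raises the Maslov grading by $a$ and the Alexander filtration by $b$.

\begin{theorem}[\cite{JPSWW23}]\label{thm:fun}
Let $L$ be a decomposable Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, and let $\G_-$ and $\G_+$ be any grid diagrams for its ends. Then $n^\pm(\G_+)\le n^\pm(\G_-)$, and there is a grading-preserving filtered chain map
\[
\GC(\G_+)\longrightarrow\GC(\G_-)\left\llbracket-\chi(L),\ \frac{|\Lambda_+|-|\Lambda_-|-\chi(L)}{2}\right\rrbracket
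\]
that carries $\lam^\pm_i(\G_+)$ to $\lam^\pm_i(\G_-)$ for all $1\le i\le n^\pm(\G_+)$.
\end{theorem}

\subsection{Comparison with earlier work}

As in \cite{BLW22,JPSWW23}, we construct one map for each elementary move. The proof in \cite{JPSWW23} counts pentagons for commutations and for one kind of pinch, and triangles for the other kind. It uses two families of snail domains for stabilizations and destabilizations, and certain non-empty rectangles for births. Each count needs its own case analysis to be a chain map. These analyses are imported or adapted from \cite{MOST07,OSS15,BLW22}, and the one for destabilization is omitted because of its length. The same scheme was later adapted to double-point enhanced grid homology in \cite{LOPS25}.

Three observations remove the need for these domains.
\begin{itemize}
\item The count $d$ of \emph{all} empty rectangles is a differential that does not depend on the markings, which only supply two filtrations. A commutation is induced by a formal derivative of $d$, and one formula controls both filtrations.
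\item On the torus, the two kinds of pinch differ by a commutation. One of them is induced by the identity map.
\item If we stabilize at an $O$ rather than an $X$, the old complex becomes a subcomplex of the new one. Let $\iota$ be the inclusion. The maps for stabilization, destabilization, and birth are then $\Phi\iota$, $\iota^{-1}\Psi$, and $\iota^{-1}\Psi\Phi$, where $\Phi$ and $\Psi$ are two more derivatives of the differential.
\end{itemize}
From grid homology we quote only the grading formula \eqref{eq:maslov} and the formula for the square of the differential. No invariance theorem for the complex is assumed.

\begin{remark}
Several of the ingredients are borrowed. The operators $\Phi$ and $\Psi$ are modeled on the basepoint actions of Sarkar \cite{Sar15} and Zemke \cite{Zem17,Zem19}. Zemke treats these as formal derivatives, computes their commutators, and relates them to quasi-stabilization. Our stabilization argument is close to the one for the $X$-blocked complex in \cite[Section~5.2]{OSS15}, with the roles of $X$ and $O$ exchanged. Our commutation map is the pentagon map of \cite{MOST07}, rewritten in the form of a homology action (compare \cite{Ni14}). Doubly marked squares, diagonally adjacent blocked $O$'s, and projections as saddle maps all appear in \cite{Sar11}; see also \cite[Chapter~8]{OSS15}. The grid description of a pinch comes from \cite{BLW22}.
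\end{remark}

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and reduces the theorems to the construction of certain maps, which we call admissible. Section~\ref{sec:inv} constructs them for commutations and (de)stabilizations, and Section~\ref{sec:obs} does so for pinches and births.

\section{Preliminaries}\label{sec:prelim}

\subsection{Legendrian links and Lagrangian cobordisms}

All links are oriented and non-empty. We say that $\Lambda_+$ is obtained from $\Lambda_-$ by a \emph{pinch} if two facing cusps $\succ\ \prec$ in the front of $\Lambda_-$ are replaced by two disjoint strands $\asymp$, compatibly with the orientations. It is obtained by a \emph{birth} if it is the split union of $\Lambda_-$ and the standard unknot with two cusps. A decomposable cobordism from $\Lambda_-$ to $\Lambda_+$ gives a sequence of Legendrian isotopies, pinches, and births leading from $\Lambda_-$ to $\Lambda_+$. Its Euler characteristic is the number of births minus the number of pinches. We need nothing else about it.

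\subsection{Grid complexes and the GRID invariants}

Divide a torus into $m^2$ squares by $m$ horizontal and $m$ vertical circles, where $m\ge2$. A \emph{state} is a set of $m$ vertices, one on each circle. A \emph{rectangle from $\x$ to $\y$} is an embedded rectangle of squares whose southwest and northeast corners lie in the state $\x$, such that $\y$ results from replacing these corners by the other two. Any two states are joined by a sequence of rectangles. A rectangle is \emph{empty} if its interior misses $\x$; it then meets $\x$ only in the two corners. Rectangles of height or width one are empty.

A \emph{marking} $\PP$ is a set of $m$ squares, one in each row and each column. The northeast corners of these squares form a state $\x^+(\PP)$, and the southwest corners form a state $\x^-(\PP)$. The Maslov function $M_\PP$ is characterized by $M_\PP(\x^-(\PP))=1-m$ and
\begin{equation}\label{eq:maslov}
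M_\PP(\y)-M_\PP(\x)=-1+2\#(r\cap\PP)-2\#(\operatorname{Int}(r)\cap\x)
\end{equation}
for every rectangle $r$ from $\x$ to $\y$; see \cite[Section~2.2]{MOST07} and \cite[Section~4.3]{OSS15}.

A \emph{grid diagram} $\G$ is a pair of disjoint markings $(\OO,\XX)$. If the markings are allowed to share squares, we call $\G$ \emph{extended}. In either case, put
\[
\x^\pm(\G)=\x^\pm(\XX),\qquad M=M_\OO,\qquad N=M_\XX+m-1,
\]
so that $N(\x^-(\G))=0$. For a grid diagram of a link with $\ell$ components, the usual Alexander function is
\begin{equation}\label{eq:alex}
A=\tfrac12(M_\OO-M_\XX)-\tfrac12(m-\ell)=\tfrac12(M-N+\ell-1).
\end{equation}

On the $\F$-vector space spanned by the states, consider three operators. The first, $d$, counts all empty rectangles. The second, $\partial$, counts those that contain no $O$. The third, $\partial_0$, counts those that contain no $O$ and no $X$. The complex $\GC(\G)$ has differential $\partial$, and is graded by $M$ and filtered by $A$. Its associated graded complex has differential $\partial_0$ and homology $\GH(\G)$. By definition,
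\begin{equation}\label{eq:corner}
\begin{aligned}
&\text{every rectangle out of $\x^+(\G)$ has an $X$ in its northeast square, and}\\
&\text{every rectangle out of $\x^-(\G)$ has an $X$ in its southwest square.}
\end{aligned}
\end{equation}
In particular, $\partial_0\x^\pm(\G)=0$.

The standard proof that the grid differential squares to zero \cite[Section~2.2]{MOST07} shows the following. Composable pairs of empty rectangles from $\x$ to a different state can be matched in twos that cover the same squares with the same multiplicities. The pairs from $\x$ back to $\x$ are exactly one for each row and one for each column, and they cover that row or column. We use this in weighted form.

\begin{proposition}[\cite{MOST07}]\label{prop:square}
Give each square a weight in a commutative $\F$-algebra, and let $t(r)$ be the product of the weights of the squares in a region $r$. Let $d_t$ count each empty rectangle $r$ with coefficient $t(r)$. Then
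\[
d_t^2=\Bigl(\sum_a t(a)\Bigr)\cdot\id,
\]
where $a$ runs over the $m$ rows and the $m$ columns.
\end{proposition}

To obtain a front from a grid diagram, cut the torus open, join the two markings in each row and each column, and rotate by $45^\circ$ clockwise. Northeast and southwest corners become cusps, and the other corners are smoothed. Every Legendrian link arises in this way.

A \emph{commutation} exchanges two adjacent rows whose four markings lie in distinct columns and do not interleave, or does the same for columns. A \emph{stabilization of type $O{:}\mathit{NW}$} splits the row and column of an $O$. It replaces that square by a $2\times2$ block with $O$'s in the southwest and northeast and a new $X$ in the southeast. Type $O{:}\mathit{SE}$ has the new $X$ in the northwest instead.

\begin{proposition}[{\cite[Lemma~4.2 and Proposition~4.4]{OST08}}]\label{prop:moves}
Two grid diagrams represent the same Legendrian link if and only if they are related by commutations on the torus and (de)stabilizations of types $O{:}\mathit{NW}$ and $O{:}\mathit{SE}$.
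\end{proposition}

\subsection{Filtered chain maps}

Let $f$ be a linear map between the spans of the states of two extended grid diagrams. We say that $f$ has \emph{order} $(a,b)$ if
\[
M(\y)\ge M(\x)+a\qquad\text{and}\qquad N(\y)\ge N(\x)+b
\]
whenever $\y$ appears in $f(\x)$. Having specified an order, we write $\bar f$ for the part of $f$ in which the first inequality is an equality, and $f_0$ for the part in which both are. Orders add under composition, and
\[
\overline{fg}=\bar f\,\bar g,\qquad (fg)_0=f_0\,g_0 .
\]
By \eqref{eq:maslov}, $d$ has order $(-1,-1)$, with $\bar d=\partial$ and $d_0=\partial_0$. Therefore, \emph{if $f$ commutes with $d$, then $\bar f$ commutes with $\partial$}. Likewise, if $f$ commutes with $d$ or with $\partial$, then $f_0$ commutes with $\partial_0$.

\begin{definition}
An \emph{admissible map $\G\to\G'$ of degree $k$} is a linear map $f$ of order $(k,0)$ such that $f=\bar f$, $f\partial=\partial f$, and, for both signs, $f_0\x^\pm(\G)$ is $\partial_0$-homologous to $\x^\pm(\G')$.
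\end{definition}

Admissible maps compose, and their degrees add.

\begin{lemma}\label{lem:ss}
Let $f\colon\G\to\G'$ be admissible of degree $k$, where $\G$ and $\G'$ are grid diagrams of links with $\ell$ and $\ell'$ components. Then $f$ is a grading-preserving filtered chain map
\[
\GC(\G)\longrightarrow\GC(\G')\left\llbracket-k,\ \tfrac12(\ell-\ell'-k)\right\rrbracket .
\]
Moreover, $n^\pm(\G)\le n^\pm(\G')$, and $f$ carries $\lam^\pm_i(\G)$ to $\lam^\pm_i(\G')$ for $1\le i\le n^\pm(\G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:alex}, $f$ is filtered with the stated shift, and its associated graded map is $f_0$. So $f$ induces maps $f_i$ on the pages that commute with $\delta_i$, each being the map induced on homology by the previous one. By admissibility, $f_1\lam^\pm_1(\G)=\lam^\pm_1(\G')$. Suppose that $f_i\lam^\pm_i(\G)=\lam^\pm_i(\G')$ and $i<n^\pm(\G)$. Then $\delta_i\lam^\pm_i(\G')=f_i\delta_i\lam^\pm_i(\G)=0$. Hence $i<n^\pm(\G')$, and passing to homology gives $f_{i+1}\lam^\pm_{i+1}(\G)=\lam^\pm_{i+1}(\G')$.
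\end{proof}

\section{Invariance of the spectral GRID invariants}\label{sec:inv}

\subsection{Commutation}\label{ssec:comm}

Fix a horizontal circle $\alpha$. For a marking $\PP$, let $P_l$ and $P_u$ be its squares in the rows just below and just above $\alpha$. The \emph{swap} $\PP'$ of $\PP$ is obtained by moving both of them vertically across $\alpha$. Let $J_\PP\subset\alpha$ be the arc that runs rightwards from the middle of the top edge of $P_l$ to the middle of the bottom edge of $P_u$. Put $j_\PP(\x)=1$ if the point of $\x$ on $\alpha$ lies in $J_\PP$, and $j_\PP(\x)=0$ otherwise.

If a rectangle $r$ from $\x$ to $\y$ has a side on $\alpha$, we orient this side from $\x$ to $\y$. It runs rightwards if $r$ lies above it, and leftwards if $r$ lies below it. In both cases,
\begin{equation}\label{eq:side}
\begin{aligned}
&\text{the side leaves $J_\PP$ exactly where it borders a square of $\PP$ in $r$, and}\\
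&\text{it enters $J_\PP$ exactly where it borders a square of $\PP'$ in $r$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:swap}
We have $M_{\PP'}=M_\PP+2j_\PP-1$.
\end{lemma}

\begin{proof}
Every rectangle $r$ from $\x$ to $\y$ satisfies
\[
\#(r\cap\PP)-\#(r\cap\PP')=j_\PP(\x)-j_\PP(\y).
\]
This follows from \eqref{eq:side} if $r$ has a side on $\alpha$, and otherwise both sides vanish. By \eqref{eq:maslov}, the function $M_{\PP'}-M_\PP-2j_\PP$ is therefore constant. We evaluate it at $\x=\x^-(\PP)$, for which $j_\PP(\x)=1$ and $M_\PP(\x)=1-m$. The height-one rectangle out of $\x$ just below $\alpha$ ends at $\x^-(\PP')$ and contains no square of $\PP'$. So $M_{\PP'}(\x)=2-m$, and the constant is $-1$.
\end{proof}

\begin{lemma}\label{lem:comm}
If $\G'$ is obtained from $\G$ by a row commutation, then there is an admissible map $\G\to\G'$ of degree $0$.
\end{lemma}

\begin{proof}
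The commutation swaps both $\OO$ and $\XX$ across a circle $\alpha$. Since the two rows do not interleave, there is a vertex $v\in\alpha$ such that, going rightwards from $v$, we pass both upper markings before either lower marking. In particular, $v\in J_\OO\cap J_\XX$. Let $e$ and $e'$ be the edges of $\alpha$ just to the right and just to the left of $v$. Let $T$ count the empty rectangles that have $e$ in their boundary, and define $T'$ likewise using $e'$. We regard both as maps from $\G$ to $\G'$, and show that $\overline T$ is admissible.

\smallskip
\emph{Chain map.} Give the two squares adjacent to $e$ the weight $1+\epsilon\in\F[\epsilon]/(\epsilon^2)$, and all other squares the weight $1$. Then $d_t=d+\epsilon T$, and Proposition~\ref{prop:square} gives $d_t^2=0$. Hence $T$ commutes with $d$.

\smallskip
\emph{Order.} Let $r$ be a rectangle from $\x$ to $\y$ counted by $T$ or $T'$, and let $\PP$ be $\OO$ or $\XX$. By \eqref{eq:maslov} and Lemma~\ref{lem:swap},
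\begin{equation}\label{eq:excess}
M_{\PP'}(\y)-M_\PP(\x)=2\bigl(\#(r\cap\PP)+j_\PP(\y)-1\bigr).
\end{equation}
The side of $r$ on $\alpha$ contains $v\in J_\PP$, so it either ends in $J_\PP$ or leaves $J_\PP$. By \eqref{eq:side}, the quantity \eqref{eq:excess} is non-negative. Thus $T$ and $T'$ have order $(0,0)$, and $\overline T$ commutes with $\partial$.

\smallskip
\emph{The state $\x^+$.} Let $r$ be a rectangle from $\x^+(\G)$ to $\y$ counted by $T_0$. By \eqref{eq:corner} and \eqref{eq:excess}, its only $X$ is the one in its northeast square, and $j_\XX(\y)=0$. Its side on $\alpha$ starts at the northeast corner $z$ of $X_l$, and the arc running rightwards from $z$ to $v$ lies in $J_\XX$. If the side ran leftwards, then in order to contain $e$ it would have to wrap around and end on this arc, contrary to $j_\XX(\y)=0$. So it runs rightwards and leaves $J_\XX$. Hence $r$ contains $X_u$, which must be its northeast square.

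There is exactly one rectangle out of $\x^+(\G)$ with southwest corner $z$ and northeast square $X_u$. It has height one, has $e$ in its boundary, and ends at $\y=\x^+(\G')$. For it, \eqref{eq:excess} vanishes when $\PP=\XX$. It also vanishes when $\PP=\OO$. Indeed, if $O_u$ comes before $X_u$ going rightwards from $v$, then $\#(r\cap\OO)=1$ and $j_\OO(\y)=0$; otherwise $\#(r\cap\OO)=0$ and $j_\OO(\y)=1$. Therefore $T_0\x^+(\G)=\x^+(\G')$.

\smallskip
\emph{The state $\x^-$.} The same argument, rotated by a half turn about $v$, gives $T'_0\x^-(\G)=\x^-(\G')$. Let $\pi$ fix the states that contain $v$ and kill the others. A rectangle has exactly one of $e$ and $e'$ in its boundary if and only if $v$ is one of its corners, so
\[
T+T'=d\pi+\pi d.
\]
By Lemma~\ref{lem:swap}, $\pi$ raises both $M$ and $N$ by exactly one as a map from $\G$ to $\G'$. Hence $T_0+T'_0=\partial_0\pi+\pi\partial_0$, and $T_0\x^-(\G)$ is homologous to $\x^-(\G')$.
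\end{proof}

\subsection{Stabilization and destabilization}\label{ssec:stab}

The following construction will also handle births. Let $\G$ be an extended grid diagram, and choose one of its $O$'s. Cut the row and column of this $O$ in half, by two new circles that cross at its center $c$. Use coordinates on the new grid in which the squares have side one and $c=(0,0)$. Replace the chosen $O$ by
\[
O_1=[-1,0]^2\qquad\text{and}\qquad O_2=[0,1]^2,
\]
and let $s=[0,1]\times[-1,0]$ be the square southeast of $c$. Put the $X$ of the cut column in its left half. We complete the new diagram $\G'=(\OO',\XX')$ in one of two ways:
\begin{itemize}
\item[(S)] put a new $X$ in $s$, and the $X$ of the cut row in its upper half;
\item[(B)] put a new $X$ in $O_2$, and the $X$ of the cut row in its lower half.
\end{itemize}
\[
\text{(S)}\quad
\begin{array}{|c|c|}\hline & O_2\\ \hline O_1 & X\\ \hline\end{array}
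\qquad\qquad
\text{(B)}\quad
\begin{array}{|c|c|}\hline & O_2,X\\ \hline O_1 & \\ \hline\end{array}
\]
Move (S) is a stabilization of type $O{:}\mathit{NW}$. Put $\iota\x=\x\cup\{c\}$ for each state $\x$ of $\G$. On $\G'$, define three operators by counting empty rectangles:
\begin{itemize}
\item $\Phi$ counts those that contain $O_2$ and no other $O$;
\item $\Psi$ counts those that contain $s$ and no $O$;
\item $H$ counts those that contain $s$, $O_2$, and no other $O$.
\end{itemize}
They are homogeneous for $M$, of degrees $1$, $-1$, and $1$ respectively.

\begin{lemma}\label{lem:double}
For both moves, the following hold, with respect to the differential $\partial$.
\begin{enumerate}
\item The injection $\iota$ is a chain map. It lowers $M$ by one and changes $N$ by a constant.
\item The operators $\Phi$ and $\Psi$ are chain maps, and
\begin{equation}\label{eq:clifford}
\Phi\Psi+\Psi\Phi+\partial H+H\partial=\id .
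\end{equation}
\item The image of $\Psi$ lies in that of $\iota$, and the chain map $\D=\iota^{-1}\Psi$ satisfies $\D\Phi\iota=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A rectangle $r$ from $\x$ to $\y$ in $\G$ is also a rectangle from $\iota\x$ to $\iota\y$ in $\G'$. If it contains the chosen $O$, it gains one $O$, one $X$, and the interior point $c$; otherwise it gains nothing. By \eqref{eq:maslov}, $\iota$ changes $M$ and $N$ by constants. The first constant is $-1$, since $\iota\x^-(\OO)=\x^-(\OO')$. Every other rectangle out of $\iota\x$ has $c$ as its southwest or northeast corner, and so contains $O_2$ or $O_1$. Hence $\partial\iota=\iota\partial$.

(2) Work over $\F[u,\epsilon]/(u^2,\epsilon^2)$. Give $O_2$ the weight $u$, the other $O$'s the weight $0$, the square $s$ the weight $1+\epsilon$, and all remaining squares the weight $1$. Then
\[
d_t=\partial+u\Phi+\epsilon\Psi+u\epsilon H.
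\]
The row of $O_2$ has weight $u$, its column has weight $u(1+\epsilon)$, and all other rows and columns have weight $0$. So $d_t^2=u\epsilon\cdot\id$ by Proposition~\ref{prop:square}. Now compare the coefficients of $u$, $\epsilon$, and $u\epsilon$.

(3) A rectangle that contains $s$ but neither of its neighbors $O_1$ and $O_2$ has $c$ as its northwest corner. It therefore ends at a state containing $c$, which proves the first claim. Next, an empty rectangle out of $\iota\x$ can contain $c$ only as its southwest or northeast corner, so it cannot contain $s$. Thus $\Psi\iota=H\iota=0$. Composing \eqref{eq:clifford} with $\iota$ and using (1), we get $\Psi\Phi\iota=\iota$.
\end{proof}

\begin{lemma}\label{lem:stab}
For move \textup{(S)}, the maps $\D\colon\G'\to\G$ and $\Phi\iota\colon\G\to\G'$ are admissible of degree $0$.
\end{lemma}

\begin{proof}
Since $s$ contains an $X$, the operators $\Phi$, $\Psi$, and $H$ have orders $(1,-1)$, $(-1,1)$, and $(1,1)$. The operator $\Phi_0$ counts rectangles with no $X$, and $\Psi_0$ counts rectangles whose only $X$ is in $s$. We claim that
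\begin{equation}\label{eq:psi}
\Psi_0\x^\pm(\G')=\iota\x^\pm(\G).
\end{equation}
A rectangle out of $\x^+(\G')$ counted by $\Psi_0$ has northeast square $s$, by \eqref{eq:corner}, and northwest corner $c$. So it is the unique width-one rectangle out of $\x^+(\G')$ with northeast corner $(1,0)$. This rectangle is indeed counted, as it misses $O_2$, the only other marked square in its column. It replaces $(1,0)$ by $c$, and it moves the northeast corner of the $X$ of the cut column one step to the right, back to its position in $\G$. It thus ends at $\iota\x^+(\G)$. Reflection in the antidiagonal through $c$ gives the argument for $\x^-$.

By \eqref{eq:psi} for $\x^-$, the map $\iota$ raises $N$ by one. So the chain maps $\D$ and $\Phi\iota$ preserve $M$ and have order $(0,0)$, and $\D_0\x^\pm(\G')=\x^\pm(\G)$.

Every term of \eqref{eq:clifford} has order $(0,0)$, so the same relation holds for $\Phi_0$, $\Psi_0$, $H_0$, and $\partial_0$. By \eqref{eq:corner}, both $\Phi_0$ and $\partial_0$ kill $\x^\pm(\G')$. Hence
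\[
\Phi_0\iota\x^\pm(\G)=\Phi_0\Psi_0\x^\pm(\G')=\x^\pm(\G')+\partial_0H_0\x^\pm(\G').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leg}]
Reflection in the main diagonal preserves rectangles, the functions $M$ and $N$, and each of the states $\x^\pm$. It exchanges rows with columns, and type $O{:}\mathit{NW}$ with type $O{:}\mathit{SE}$. So Lemmas~\ref{lem:comm} and \ref{lem:stab} cover all the moves of Proposition~\ref{prop:moves}, in both directions. Consequently, \emph{there is an admissible map of degree $0$ from any grid diagram of a Legendrian link to any other}. Apply Lemma~\ref{lem:ss} in each direction.
\end{proof}

\section{Obstructions to decomposable Lagrangian cobordisms}\label{sec:obs}

\subsection{Pinches}

\begin{lemma}\label{lem:pinch}
If $\Lambda_+$ is obtained from $\Lambda_-$ by a pinch, then there are grid diagrams $\G_\pm$ for $\Lambda_\pm$ and an admissible map $\G_+\to\G_-$ of degree $-1$.
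\end{lemma}

\begin{proof}
As in \cite[Section~3.1]{BLW22}, put the front of $\Lambda_-$ in grid position so that the two facing cusps become a northeast and a southwest corner, the second one row below and one column to the right of the first. Because the pinch respects orientations, these corners carry the same letter. Swapping them gives a diagram for $\Lambda_+$. Omitting the columns that have no marking in these two rows, the picture is
\[
\G_-\colon\ \begin{array}{|c|c|c|c|}\hline X&O& & \\ \hline & &O&X\\ \hline\end{array}
\qquad\qquad
\G_+\colon\ \begin{array}{|c|c|c|c|}\hline X& &O& \\ \hline &O& &X\\ \hline\end{array}
\]
or the same with $X$ and $O$ exchanged. In both cases the markings of $\G_+$ occur in the cyclic order $O_l,O_u,X_l,X_u$. In the second case, swapping the $O$'s of $\G_+$ instead of its $X$'s changes $\G_-$ only by a commutation. So we may assume that $\G_-$ is obtained from $\G_+$ by swapping the $O$'s.

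Let $f$ be the identity on states, viewed as a map from $\G_+$ to $\G_-$. It commutes with $d$ and preserves $N$. By Lemma~\ref{lem:swap}, it has order $(-1,0)$, and $\bar f$ is the projection onto the states with $j_\OO=0$. The points of $\x^\pm(\G_+)=\x^\pm(\G_-)$ on $\alpha$ lie on the arc running rightwards from $X_l$ to $X_u$, which is disjoint from $J_\OO$. So $\bar f$ fixes both states, and is admissible.
\end{proof}

\subsection{Birth moves}

\begin{lemma}\label{lem:birth}
If $\Lambda_+$ is obtained from $\Lambda_-$ by a birth, then there are grid diagrams $\G_\pm$ for $\Lambda_\pm$ and an admissible map $\G_+\to\G_-$ of degree $1$.
\end{lemma}

\begin{proof}
Let $\G_-=\G$ be any grid diagram for $\Lambda_-$, and let $\G'$ be obtained from it by move (B). Let $\G_+$ be obtained from $\G'$ by move (S) at the doubly marked square. This square becomes a $2\times2$ block with two $O$'s and two $X$'s, which is a split standard unknot. So $\G_+$ represents $\Lambda_+$. By Lemma~\ref{lem:stab}, it suffices to find an admissible map $\G'\to\G$ of degree $1$.

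We use the maps of Lemma~\ref{lem:double} for move (B). Here $\iota\x^-(\G)=\x^-(\G')$, so $\iota$ preserves $N$. The operator $\Psi$ has order $(-1,-1)$, and $\Phi$ has order $(1,1)$ because $O_2$ now also contains an $X$. Hence the chain map
\[
\mathcal B=\D\Phi=\iota^{-1}\Psi\Phi
\]
raises $M$ by one and has order $(1,0)$. Since $\mathcal B\iota=\id$, we have $\mathcal B_0\iota=\id$. It remains only to show that $\iota\x^+(\G)$ is $\partial_0$-homologous to $\x^+(\G')$.

Let $(p,0)$ and $(0,q)$ be the northeast corners of the $X$'s in the row and in the column of $O_1$; here $p,q\notin\{0,1\}$. Let $R$ consist of the northeast corners of all the other $X$'s, except the new one. Then
\[
\x^+(\G')=R\cup\{(1,1),(p,0),(0,q)\},\qquad \iota\x^+(\G)=R\cup\{(0,0),(p,1),(1,q)\}.
\]
Consider the state $\w=R\cup\{(1,0),(p,1),(0,q)\}$. A rectangle out of $\w$ with no markings must have northeast corner $(1,0)$ or $(p,1)$, since every other point of $\w$ is the northeast corner of an $X$. In the first case it has width one, as it avoids $O_1$, and it ends at $\iota\x^+(\G)$. In the second case it has height one, as it avoids the $X$ in the row of $O_1$, and it ends at $\x^+(\G')$. Both rectangles are counted by $\partial_0$: each misses $O_2$, the only marked square in its column or row. Thus $\partial_0\w=\iota\x^+(\G)+\x^+(\G')$.
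\end{proof}

\subsection{Proof of functoriality and of the obstructions}

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
Write $L$ as a sequence of Legendrian isotopies, pinches, and births. Lemmas~\ref{lem:pinch} and \ref{lem:birth} give an admissible map of degree $-1$ for each pinch and of degree $1$ for each birth. Connect the grid diagrams involved to one another, and to the given $\G_+$ and $\G_-$, by the admissible maps of degree $0$ from the proof of Theorem~\ref{thm:leg}. The composite is an admissible map $\G_+\to\G_-$ of degree $\chi(L)$, and Lemma~\ref{lem:ss} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
If a decomposable cobordism exists, then Theorem~\ref{thm:fun} gives $n^\sigma(\Lambda_+)\le n^\sigma(\Lambda_-)$, and for each $i\le n^\sigma(\Lambda_+)$ a linear map that takes $\lam^\sigma_i(\G_+)$ to $\lam^\sigma_i(\G_-)$. So neither condition can hold.
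\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
Removing the first birth from a decomposable filling leaves a decomposable cobordism from the standard unknot to $\Lambda$. On the $2\times2$ diagram of this unknot, the two rectangles with no $O$ cancel, so $\partial=0$. All of its classes $\lam^\pm_i$ are therefore defined and non-zero, and Theorem~\ref{thm:cob} applies.
\end{proof}

\end{document}
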